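\documentclass[10pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\far}{{\rm far}}
\newcommand{\Dirac}{\boldsymbol\delta}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\de{\partial}
\def\eps{\varepsilon}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
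\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp vorticity depletion, inviscid damping, and core asymptotics for spectrally stable vortices in the linearized 2D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2D Euler equations linearized at a radial vortex with strictly decreasing angular velocity. The vorticity need not be monotone. It may behave like $\Omega(0)-cr^a$ at the center for any $a>0$, and decay like $r^{-d}$ for any $d>2$. For every angular mode $k\geq2$ without eigenvalues we prove inviscid damping, and we bound all derivatives of the transported part of the vorticity. The constants are independent of $k$, and the weights are governed by $\mu=\sqrt{k^2+a(a+2)}$. We then compute the leading term of the solution as $t\to\infty$. This gives the exact order of vorticity depletion, a self-similar Kummer profile in the core, and the exact number of derivatives of the full vorticity profile that stay bounded. For $a=2$ it establishes the formal asymptotics of Bassom and Gilbert, and shows that the exponent $k+2$ in the theorem of Bedrossian, Coti Zelati and Vicol has to be replaced by $\sqrt{k^2+8}$. For flat cores, smooth data need not be depleted at all, and the streamfunction can decay more slowly than $t^{-2}$ even away from the origin.
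\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of results}
Let $(r,\theta)$ be polar coordinates in the plane. A radial vorticity $\Omega(r)$ is an equilibrium of the 2D Euler equations, and the linearization at $\Omega$ has the two coefficients
\[
u(r)=\frac1{r^2}\int_0^r\Omega(\rho)\rho\,\dd\rho,\qquad \beta(r)=-\frac{\Omega'(r)}{r}.
\]
A perturbation with vorticity $\omega_k(t,r)\e^{ik\theta}$ and streamfunction $\psi_k(t,r)\e^{ik\theta}$ evolves by
\begin{equation}\label{eq:EU}
\de_t\omega_k+iku\,\omega_k-ik\beta\psi_k=0,\qquad -\Delta_k\psi_k=\omega_k,\qquad \omega_k(0)=\omega_k^{in},
\end{equation}
where $\Delta_k=\de_{rr}+r^{-1}\de_r-k^2r^{-2}$. Its velocity is given by $ru^r_k=ik\psi_k$ and $u_k^\theta=-\de_r\psi_k$. Thus $\omega_k(t)=\e^{-iktL_k}\omega^{in}_k$ with $L_k=u+\beta\Delta_k^{-1}$, which we regard as a bounded operator on $L^2(r^3\dd r)$. The mode $k=0$ is constant in time, the mode $k=1$ is explicitly solvable \cite[\S3]{BCV}, and negative modes follow by conjugation. We therefore take $k\geq2$.

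\subsection{Background}
Differential rotation winds a perturbation of a vortex into a spiral, and the velocity of the perturbation decays. This is inviscid damping. For monotone shear flows it is understood both for the linearized equations \cite{WZZ18} and, in Gevrey classes, for the nonlinear ones \cite{BM,IJacta,MZ}. A nonlinear theorem is also known near a point vortex \cite{IJpoint}. Where the shear vanishes, mixing is weak and the nonlocal term expels vorticity. This effect, vorticity depletion, was found for shear flows in \cite{BoMo} and proved in \cite{WZZ19}. See \cite{BCJ} for recent results on shear flows and \cite{DJ} for a dipole on the torus.

For smooth vortices, Bassom and Gilbert \cite{BG} used matched asymptotics to predict a self-similar core, a spiral of amplitude $r^{\sqrt{k^2+8}}$, and a smooth remainder of size $t^{-1-\sqrt{k^2+8}}$. The mathematical theory begins with Bedrossian, Coti Zelati and Vicol \cite{BCV}, whose main theorem is our starting point. It concerns strictly decreasing $\Omega$ with $\beta(0)>0$ and $\Omega=O(r^{-6})$. It states damping at the rates $t^{-2}$ and $t^{-1}$, depletion of order $r^{k+2}$, and bounds on $k$ derivatives of the vorticity profile, each of which costs $k^2$. An approach by vector fields was given in \cite{RWWZ}.

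The closest results to ours are those of Ionescu and Jia \cite{IJ} and Jia \cite{Jia}, for Gevrey vortices of the same type. In \cite{IJ} the vorticity is split into a transported part and a smoother decaying part. Both are bounded in Gevrey spaces, with the exponent $\sqrt{k^2+8}$ for $k$ below a fixed threshold on which the constants depend. The discrepancy with $k+2$ is pointed out there. In \cite{Jia} the rates of \cite{BG} are derived as upper bounds, with constants depending on $k$. We are not aware of earlier proofs of matching lower bounds or asymptotics for radial vortices in the plane when $k\geq2$.

\subsection{Statement of main results}
Let $\Omega\in C([0,\infty))\cap C^\infty((0,\infty))$ be real. We assume that, for some $a,\beta_0,\eps>0$ and $d>2$,
\begin{enumerate}[label={(V\arabic*)}]
\item\label{V1} $u'(r)<0$ for all $r>0$, and $\int_0^\infty\Omega r\,\dd r>0$;
\item\label{V2} $|(r\de_r)^j(r^{2-a}\beta-\beta_0)|\lesssim_j r^\eps$ for $r\leq1$ and $j\geq0$;
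\item\label{V3} $|(r\de_r)^j\Omega|\lesssim_j r^{-d}$ for $r\geq1$ and $j\geq0$.
\end{enumerate}
If $\Omega'\leq0$, then \ref{V1} follows from the other two conditions; see \eqref{eq:q}. The vortices treated in \cite{BCV,IJ,Jia} have $a=2$ and $d=6$. Put
\[
\mu=\sqrt{k^2+a(a+2)},\qquad \vartheta=\frac{\mu-k}{a}\in(0,1),\qquad \nu=1+\frac{2\mu}a,\qquad b=\frac{\beta_0}{a(a+2)}.
\]
Fix $0<\delta\leq1$, let $3\leq\tau\leq k+d$, and set $s=\min(\tau-4,k-\delta)$. We use the weights
\[
\varrho_{p,p'}(r)=\begin{cases}r^p,&r\leq1,\\ r^{-p'},&r\geq1,\end{cases}\qquad
W_t(r)=\begin{cases}r^k\max(r,\brak t^{-1/a})^{\mu-k-a},&r\leq1,\\ r^{-s},&r\geq1,\end{cases}
\]
and the norms
\[
\norm f_{n,\varrho}=\sup_{R>0}\sum_{j=0}^nk^{-j}\left(\int_R^{\e R}\frac{|(r\de_r)^jf|^2}{\varrho^2}\frac{\dd r}r\right)^{1/2}.
\]
Let $\chi$ be a smooth even cutoff, equal to $1$ on $[-1/2,1/2]$ and supported in $[-3/4,3/4]$. We first consider data
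\begin{equation}\label{eq:data}
\omega^{in}_k=\alpha\chi(r)\beta(r)r^k+F,\qquad \cN_n:=|\alpha|+\norm F_{n,\varrho_{\mu+a-2+\delta,\tau+2}},\qquad \cN_0<\infty.
\end{equation}
If $a=2$, $\delta\leq1/2$ and $\Omega$ is smooth on $\RR^2$, the $k$-th mode of every smooth, rapidly decaying function has this form, because $k+2-\sqrt{k^2+8}>1/2$.

\begin{theorem}\label{thm:main}
Assume \ref{V1}--\ref{V3}, and let $k\geq2$ be such that $L_k$ has no eigenvalue. This holds for all $k\geq2$ if $\Omega'<0$ on $(0,\infty)$, and for all large $k$ in any case. For data \eqref{eq:data}, the solution of \eqref{eq:EU} satisfies
\begin{equation}\label{eq:ID}
\norm{ru_k^r(t)}_{0,W_t}=k\norm{\psi_k(t)}_{0,W_t}\lesssim\frac{\cN_2}{\brak t^{2}},\qquad
\norm{ru_k^\theta(t)}_{0,\varrho_{k,s}}\lesssim\frac{\cN_2}{\brak t}.
\end{equation}
Moreover, $\omega_k=\e^{-iktu}f_1+f_2$, where for every $n\geq0$
\begin{equation}\label{eq:VD}
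\norm{f_1(t)}_{n,\varrho_{\mu+a-2,\tau+2}}\lesssim\cN_n,\qquad
\norm{f_2(t)}_{n,\varrho_{a-2,d+2}W_t}\lesssim\frac{\cN_1}{\brak t}.
\end{equation}
The constants depend only on $\Omega$, $\delta$ and $n$. If $\cN_n<\infty$, then $f_1(t)$ converges in $H^n_\loc(0,\infty)$ to a limit $\omega_\infty$ as $t\to+\infty$.
\end{theorem}

The leading behavior of the solution depends on the data through a single number. By Lemma \ref{lem:h}, there is a unique $h$ with
\begin{equation}\label{eq:h}
\Delta_kh+\frac{\beta}{u-u(0)}h=0,\qquad \lim_{r\to0}r^\mu h(r)=1,\qquad\lim_{r\to\infty}h(r)=0,
\end{equation}
and $h\approx\varrho_{-\mu,k}$. Define
\[
\cA=\int_0^\infty h\left(\frac{F}{u-u(0)}-\alpha\Delta_k(\chi r^k)\right)r\,\dd r,\qquad
c_*=\frac{\Gamma(\frac{\mu+k}a)}{a\,\Gamma(1-\vartheta)\Gamma(\nu)},\qquad \cC=\beta_0c_*\cA.
\]
In particular $\cC\neq0$ for every nonzero, nonnegative $\omega_k^{in}\in C_c^\infty(0,\infty)$.

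\begin{theorem}\label{thm:asy}
In the setting of Theorem \ref{thm:main}, fix $k$ and assume $\cN_2<\infty$.
\begin{enumerate}[label=(\alph*)]
\item As $r\to0$, $\ \omega_\infty(r)=\big(\e^{i\pi\vartheta}\cC+o(1)\big)r^{\mu+a-2}$.
\item Let $M={}_1F_1$ be Kummer's function. As $t\to+\infty$, uniformly for $tr^a$ in compact subsets of $(0,\infty)$,
\[
\psi_k(t,r)=\frac{\e^{-iktu(0)}r^k}{(-ikbt)^{1+\vartheta}}\left[\frac{\cC\,\Gamma(\frac{\mu+k}a)}{a^2\,\Gamma(1+\frac{2k}a)}M\Big(\frac{\mu+k}a,1+\frac{2k}a,ikbtr^a\Big)+o(1)\right].
\]
\item Assume also that $k+\tau>2\nu$ and that $\cN_n<\infty$ for all $n$. As $t\to+\infty$, locally uniformly in $r\in(0,\infty)$, every $r$-derivative of $f_2$ is $O(t^{-\nu})$, and
\[
f_2(t,r)=\frac{\e^{-iktu(0)}}{(-ikbt)^{\nu}}\left[\frac{\cC c_*\Gamma(\nu)}{a}\frac{\beta(r)h(r)}{u(r)-u(0)}+o(1)\right].
\]
\end{enumerate}
\end{theorem}

The condition $k+\tau>2\nu$ holds, for example, if $a=2$, $d=6$ and $\tau=k+6$. Applying the Leibniz rule to $\e^{iktu}\omega_k=f_1+\e^{iktu}f_2$, we find how much regularity of the profile is propagated, a question raised in \cite[\S1.1]{BCV}.

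\begin{corollary}[Regularity threshold]\label{cor:reg}
Assume the hypotheses of Theorem \ref{thm:asy}(c) and $\cA\neq0$. Let $I\subset(0,\infty)$ be a compact interval on which $\beta\not\equiv0$, and let $n\geq0$ be an integer. As $t\to+\infty$, $\|\e^{iktu}\omega_k(t)\|_{H^n(I)}$ is bounded if $n\leq\nu$, and is comparable to $t^{n-\nu}$ if $n>\nu$.
\end{corollary}

When $a>2$, smooth data need not have the form \eqref{eq:data}. The last theorem covers such data. It also allows weights independent of $k$, so that the estimates can be summed over modes.

\begin{theorem}\label{thm:flat}
Let $\Omega$ and $k$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[label=(\alph*)]
\item Let $-1\leq p\leq\mu+a-2-\delta$ and $\cN_n'=\|\omega_k^{in}\|_{n,\varrho_{p,\tau+2}}$. Then $\omega_k=\e^{-iktu}f_1+f_2$ with $\norm{f_1(t)}_{n,\varrho_{p,\tau+2}}\lesssim\cN_n'$, and $f_1(t)\to\omega_\infty$ as before. If $0\leq\ell\leq2$ and $-\mu+\delta\leq p+2-a\ell\leq k-\delta$, then
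\[
\norm{\psi_k(t)}_{0,\varrho}+\|r^2f_2(t)\|_{n,\varrho}\lesssim k^{-1}\brak t^{-\ell}\cN_2',\qquad \varrho=\varrho_{p+2-a\ell,s}.
\]
The constants depend only on $\Omega$, $\delta$ and $n$.
\item Let $a\geq4$ and $\omega_k^{in}=\chi(r)r^k$. Then $r^{-k}\omega_\infty$ has a nonzero limit as $r\to0$. For every nonzero, nonnegative $\varphi\in C_c^\infty(0,\infty)$, the quantity $t^{(\mu+k+2)/a}|\int\psi_k(t)\varphi\,\frac{\dd r}{r}|$ has a positive limit as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\Omega=\e^{-r^6}$ and $k=2$, the exponent in part (b) is $(4+\sqrt{52})/6<2$. So the rate $t^{-2}$ can fail, even away from the origin, for smooth data and a smooth, strictly decreasing vortex.
\end{remark}

\begin{remark}\label{rmk:BCV}
For $k\geq2$, Theorem \ref{thm:main} extends \cite[Theorem 1.1]{BCV} to a larger class of vortices and to all $n$. Each derivative costs $k$ instead of $k^2$, and no other power of $k$ is lost. The weights at the origin, however, have to be corrected. Let $a=2$. The theorem in \cite{BCV} asserts, for small $\delta$, that
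\[
\int_0^1|\psi_k|^2r^{-2k-1+2\delta}\dd r\lesssim t^{-4},\qquad\text{and it implies}\qquad \int_0^1|\omega_\infty|^2r^{-2k-5+2\delta}\dd r<\infty .
\]
Take the Gaussian vortex and nonzero, nonnegative data in $C_c^\infty(0,\infty)$. By Theorem \ref{thm:asy}, the first integral is $\gtrsim t^{-2-(\mu-k)-\delta}$, and $|\omega_\infty|\approx r^\mu$ near $0$. Both assertions thus fail for every $k\geq2$ and $\delta\leq1/2$. The discrepancy appears to come from the bound $Q_\infty\approx1$ in \cite[Theorem 4.2]{BCV}, which is not uniform as the critical layer approaches the origin. The time rates of \cite{BCV} away from the origin are confirmed by Theorem \ref{thm:main}.
\end{remark}

\begin{remark}
We work in Sobolev spaces and do not track the dependence of the constants on $n$. In particular, we do not recover the Gevrey bounds of \cite{IJ}.
\end{remark}

We write $\brak t=(1+t^2)^{1/2}$ and take principal branches of complex powers. Implicit constants may depend on $\Omega$, on $\delta$ and on the number of derivatives taken. They do not depend on $k$ or $\tau$, except in \S\ref{sec:core} and where we write $\lesssim_k$.

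\section{Preliminaries and outline of the proof}

\subsection{Logarithmic variables and the Rayleigh potential}
From now on all functions are functions of $x=\log r$, and primes denote derivatives in $x$. Set
\[
w=r^2\omega_k,\quad \psi=\psi_k,\quad B=r^2\beta,\quad q=-u',\quad\gamma=B/q,\quad u_0=u|_{r=0},\quad U_t=\e^{-iktu}.
\]
With $G=(k^2-\de_x^2)^{-1}$, equation \eqref{eq:EU} becomes
\[
\de_tw+ikLw=0,\qquad L=u-BG,\qquad\psi=Gw,\qquad w\in L^2(\RR).
\]
The letter $y$ denotes the position of the critical layer, and $z=x-y$. The Rayleigh potential is
\[
V(z,y)=\frac{B(x)}{u(y)-u(x)}.
\]
We may assume $\eps\leq\min(1,a,d-2)$. Let $Q(x,y)$ be the maximum of $\varrho_{a,2}$ between $x$ and $y$, and put
\[
\cV=(1+|z|^{-1})\e^{-\eps|z|}+\e^{-\eps|x|},\qquad \cM=(1+|z|^{-1/2})\e^{-\eps|z|}+\e^{-\eps|x|}.
\]
The following facts are proved in Appendix \ref{app:vortex}.

\begin{lemma}[Properties of the vortex]\label{lem:vortex}\
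\begin{enumerate}[label=(\roman*)]
\item We have $B=q'+2q$, $q\approx\varrho_{a,2}$, $|\de^jq|\lesssim q$, $|\de^jB|\lesssim\varrho_{a,d}$, and $|\de^j(\gamma-(a+2)\mathbf 1_{x<0})|\lesssim\e^{-\eps|x|}$ for $x\neq0$. As $x\to-\infty$, $u_0-u\sim b\e^{ax}$.
\item On $|z|\leq1$, the function $zV$ is smooth with bounded derivatives, and it equals $\gamma(y)$ at $z=0$. On $|z|\geq1/2$, the function $(u(x)-u(y))^{-1}$ and its derivatives are $O(1/Q)$, and $V$ and its derivatives are bounded.
\item We have $|V-(\mu^2-k^2)\mathbf 1_{y<x<0}|\lesssim\cV$, and $|\de_y^lV(z,y)|\lesssim\cV$ for $l\geq1$.
\item For $z\neq0$, $V(z,y)\to V_\pm(z)$ as $y\to\pm\infty$, where $V_+=0$ and $V_-=a(a+2)/(1-\e^{-az})$.
\end{enumerate}
\end{lemma}

\subsection{Outline of the proof}
We conjugate $L$ to multiplication by $u$, using only the homogeneous Rayleigh equation with real spectral parameter. The solution we need has the size of
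\[
E(x,y)=\exp\Big(-k|x-y|-(\mu-k)\big|\{x':y<x'<\min(x,0)\}\big|\Big).
\]

\begin{proposition}[Homogeneous solutions]\label{prop:Ray}
For $k\geq2$ and $y\in\RR$ there is a unique $\Phi(\cdot,y)\in H^1(\RR)$ with $\Phi(0,y)=1$ and $\de_z^2\Phi=(k^2+V)\Phi$ for $z\neq0$. As an element of $H^1$ it is smooth in $y$, and as $y\to\pm\infty$ it converges to the solution $\Phi_\pm$ of the same problem with potential $V_\pm$. For $z\neq0$, $l\geq0$ and $j\geq1$,
\begin{gather}
\Phi\approx E,\qquad|\de_z\log(\Phi/E)|\lesssim\cM,\label{eq:Phi0}\\
|\de_y^l\Phi|\lesssim E,\qquad|\de_z^j\de_y^l\Phi|\lesssim k^j(1+|z|^{1/2-j})E.\label{eq:Phi1}
\end{gather}
There is a real function $\lambda(y)$ such that, with $\Dirac$ the Dirac mass,
\begin{equation}\label{eq:dist}
(k^2-\de_z^2)\Phi+\pv\,V\Phi=\lambda(y)\Dirac(z),\qquad|\de_y^l(\lambda-2k)|\lesssim k^{1/2}.
\end{equation}
It has limits $\lambda_\pm$ at $\pm\infty$, with $\lambda_+=2k$, and the equation in \eqref{eq:dist} also holds for $\Phi_\pm,V_\pm,\lambda_\pm$.
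\end{proposition}

Write $\phi(x,y)=\Phi(x-y,y)$ and $\Lambda=\lambda+i\pi\gamma$, and define
\begin{gather*}
\cK g(x)=\int\phi(x,y)g(y)\,\dd y,\qquad
Sg(x)=\lambda(x)g(x)+B(x)\,\pv\!\int\frac{\phi(x,y)g(y)}{u(x)-u(y)}\dd y,\\
Tw(y)=\lambda(y)w(y)+B(y)\,\pv\!\int\frac{\phi(x,y)w(x)}{u(x)-u(y)}\dd x.
\end{gather*}
Each of these splits into a local part, with $\chi(x-y)$ inserted in the integral and with the term containing $\lambda$, and a far part, with $1-\chi(x-y)$ inserted.

\begin{proposition}[Diagonalization]\label{prop:diag}
The operators $S,T,\cK$ are bounded on $L^2(\RR)$, and
\begin{equation}\label{eq:inter}
GS=\cK,\qquad TBG=B\cK^*,\qquad LS=Su,\qquad TL=uT,\qquad TS=|\Lambda|^2.
\end{equation}
As $t\to+\infty$, $U_{-t}S_\loc U_t\to\Lambda$ strongly. If $L$ has no eigenvalue, then $|\Lambda|\approx k$ and $S$ is invertible, with $S^{-1}=|\Lambda|^{-2}T$. There is no eigenvalue if $B>0$, or if $k$ is large.
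\end{proposition}

The solution and its decomposition are then given by
\begin{equation}\label{eq:rep}
g=|\Lambda|^{-2}Tw^{in},\qquad \psi=\cK U_tg,\qquad r^2f_1=U_{-t}S_\loc U_tg,\qquad r^2f_2=S_\far U_tg,\qquad r^2\omega_\infty=\Lambda g.
\end{equation}
The two propositions are proved in \S\ref{sec:Ray} and \S\ref{sec:rep}. In \S\ref{sec:est} we estimate the terms in \eqref{eq:rep}. In \S\ref{sec:core} we compute the Laplace transform of $\Phi_-$ and deduce the asymptotics.

Several ingredients come from earlier work. The use of the explicit Rayleigh solution at $k=1$ and the subtraction in \eqref{eq:data} are taken from \cite{BCV}. The commutation in Lemma \ref{lem:loc} is the ``good derivative'' of \cite{WZZ18,BCV}. The logarithmic variable, the plateau of $V$ that produces $\mu$, differentiation in $y$ at fixed $z$, and the local/far splitting appear in \cite{IJ}. Expansions in singular eigenfunctions are classical \cite{Case,BaMo}, and related wave operators are used in \cite{LWZ,WZZ20,MZ}. We replace the limiting absorption principle by a Riccati argument that is uniform in $k$ and ignores the sign of $B$, and we obtain completeness from the compactness of a commutator.

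\section{The homogeneous Rayleigh problem}\label{sec:Ray}
This section proves Proposition \ref{prop:Ray}. In the first three subsections we work on $z>0$. The argument on $z<0$ is the same after a reflection.

\subsection{Existence and uniqueness of solutions}
Let $J=(z_0,\infty)$ with $z_0\geq0$, and $\cQ(f)=\int_J|f'|^2+(k^2+V)|f|^2$. Since $|V|\lesssim1+1/z$, Hardy's inequality gives
\[
\int_J|V||f|^2\leq\tfrac12\|f'\|_{L^2}^2+C\|f\|_{L^2}^2,\qquad f\in H_0^1(J).
\]
Because $B=q'+2q$, the positive function $\phi_1=\e^x|u(x)-u(y)|$ solves $\phi_1''=(1+V)\phi_1$ on $J$. Hence
\begin{equation}\label{eq:ground}
\cQ(f)=\int_J\phi_1^2|(f/\phi_1)'|^2+(k^2-1)|f|^2\geq(k^2-1)\|f\|_{L^2}^2,\qquad f\in C_c^\infty(J).
\end{equation}
Together these give $\cQ(f)\gtrsim\|f\|_{H^1}^2$ on $H_0^1(J)$, uniformly in $k\geq2$, $y$ and $z_0$.

By Hardy's inequality, $V\e^{-k(z-z_0)}$ is uniformly bounded in $H^{-1}(J)$. The Lax--Milgram lemma therefore yields a unique solution in $H^1(J)$ with value $1$ at $z_0$. It equals $\e^{-k(z-z_0)}+f$ with $\|f\|_{H^1}\lesssim1$, so it is uniformly bounded. Taking $z_0=0$ defines $\Phi$. Uniqueness on the other half-lines gives
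\begin{equation}\label{eq:quasi}
|\Phi(z',y)|\lesssim|\Phi(z,y)|,\qquad 0\leq z\leq z'.
\end{equation}
If $\Phi$ had a zero, it would vanish to the right of it, and so everywhere. Thus $\Phi>0$.

Since $|\de_y^lV|\lesssim1+1/z$, the operator $H_0^1\to H^{-1}$ and the source term are smooth in $y$, and so is $\Phi$. The coercivity passes to the potentials $V_\pm$, which defines $\Phi_\pm$. By dominated convergence,
\[
\|\Phi-\Phi_\pm\|_{H^1}\lesssim\|\min(z,1)(V-V_\pm)\Phi_\pm\|_{L^2}\to0,\qquad y\to\pm\infty.
\]

\subsection{Pointwise bounds}
Let $m=-\de_z\log\Phi$ and $\bar m=-\de_z\log E=k+(\mu-k)\mathbf 1_{y<x<0}$. The Wronskian of $E$ and $\Phi$ is integrable and satisfies
\[
\de_z\big(E\Phi(m-\bar m)\big)=E\Phi\big(\bar m^2-k^2-V+(\mu-k)\Dirac(x)\big),\qquad z>0.
\]
The Dirac term is absent on the side $z<0$. Integrate from $z$ to $\infty$, and use \eqref{eq:quasi}, Lemma \ref{lem:vortex}(iii), $\bar m\geq2$ and $\mu-k<a$. We obtain
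\begin{equation}\label{eq:VM}
|m-\bar m|\lesssim\int_z^\infty\e^{-2(z'-z)}\cV(z',y)\,\dd z'+\e^{-2|x|}\lesssim\cM.
\end{equation}
Since $\int\cM\,\dd z\lesssim1$, this proves \eqref{eq:Phi0}.

\subsection{Analysis of the derivatives}
We show by induction on $l\geq1$ that $m_l=\de_y^lm$ satisfies $|m_l|\lesssim\cM$. Suppose this holds for $1\leq j<l$. Then $\de_y^j\log\Phi=-\int_0^zm_j$ is bounded, so $|\de_y^j\Phi|\lesssim\Phi$ for $j<l$. Differentiating the Riccati equation $\de_zm=m^2-k^2-V$ gives
\begin{equation}\label{eq:ric}
\de_z(\Phi^2m_l)=\Phi^2\Big(\sum_{0<j<l}\binom ljm_jm_{l-j}-\de_y^lV\Big)=O(\Phi^2\cV),
\end{equation}
because $\cM^2\lesssim\cV$. Applying $\de_y^l$ to $\de_z\Phi=-m\Phi$ and using $\de_y^j\Phi\in H^1$, we see that $\Phi m_l\in L^2(1,\infty)$. Hence $\Phi^2m_l$ is integrable at infinity, and by \eqref{eq:ric} it tends to zero there. Integrating \eqref{eq:ric} from infinity, as in \eqref{eq:VM}, closes the induction.

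This proves the first bound in \eqref{eq:Phi1}. The case $j=1$ of the second follows from $\de_z\Phi=-m\Phi$. The cases $j\geq2$ follow inductively by differentiating $\de_z^2\Phi=(k^2+V)\Phi$, since $|\de_z^i\de_y^lV|\lesssim1+|z|^{-1-i}$.

\subsection{The critical layer}
By \eqref{eq:Phi1} and Lemma \ref{lem:vortex}(ii),
\begin{equation}\label{eq:holder}
\big|\de_y^l\big(V\Phi-\gamma(y)/z\big)\big|\lesssim k|z|^{-1/2},\qquad|z|\leq1.
\end{equation}
So $\pv\,V\Phi$ has a bounded Fourier transform, and $(k^2-\de_z^2)\Phi+\pv\,V\Phi$ is an element of $H^{-1}(\RR)$ supported at $0$. It is therefore a multiple $\lambda\Dirac$ of the Dirac mass. Testing against $\e^{-k|z|}$ gives
\[
\lambda(y)=2k+\pv\!\int\e^{-k|z|}V\Phi\,\dd z.
\]
The bound in \eqref{eq:dist} now follows from \eqref{eq:holder}. The same argument applies to $\Phi_\pm$, and $\lambda\to\lambda_\pm$ by dominated convergence. This completes the proof of Proposition \ref{prop:Ray}.

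\section{Representation formulas}\label{sec:rep}
Here we prove Proposition \ref{prop:diag}, using the two general lemmas of Appendix \ref{app:ops}. With output variable $x$ and input variable $y$, the kernels of $S-\lambda$ and $T-\lambda$ are
\[
-\pv\,V(z,y)\Phi(z,y)\qquad\text{and}\qquad\pv\,V(z,y)\Phi(-z,y+z).
\]
By \eqref{eq:Phi1}, their local parts are covered by Lemma \ref{lem:loc}, and their far parts are $O(\e^{-k|z|})$. Therefore $\cK$ is bounded and
\begin{equation}\label{eq:Snorm}
\|S-2k\|_{L^2\to L^2}+\|T-2k\|_{L^2\to L^2}\lesssim k^{1/2}.
\end{equation}
Call a weight \emph{moderate} if $|(\log\varrho)'|\leq k+C$, with $C$ depending only on $\Omega$. All weights used in \S\ref{sec:est} are moderate, and for such weights Lemma \ref{lem:loc} also gives
\begin{equation}\label{eq:STloc}
\norm{U_{-t}S_\loc U_tf}_{n,\varrho}+\norm{T_\loc f}_{n,\varrho}\lesssim k\norm f_{n,\varrho}.
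\end{equation}

\subsection{Intertwining relations}
Testing \eqref{eq:dist} against $\varphi\in C_c^\infty$ gives $\cK^*(k^2-\de_x^2)\varphi=S^*\varphi$. Hence $\cK^*=S^*G$ and $\cK=GS$. From the kernels we read off
\[
TB=BS^*,\qquad uS-Su=B\cK,\qquad Tu-uT=B\cK^*.
\]
The first four identities in \eqref{eq:inter} follow.

Let $\cH$ be convolution with $\pv\,\chi(z)/z$. Its symbol is continuous and tends to $\mp i\pi$ at $\pm\infty$. We have
\begin{equation}\label{eq:ST}
S=\lambda-\cH\gamma+K_1,\qquad S_\loc=\lambda-\cH\gamma+K_2,\qquad T=\lambda+\cH\gamma+K_3,
\end{equation}
with kernels $|K_i(z,y)|\lesssim_k|z|^{-1/2}\e^{-|z|}$. For each $z\neq0$ these kernels are continuous in $y$ and have limits as $y\to\pm\infty$. By Lemma \ref{lem:alg}, as $t\to+\infty$, both $U_{-t}SU_t$ and $U_{-t}S_\loc U_t$ converge strongly to $\Lambda$, and $U_{-t}TU_t$ converges strongly to $\overline\Lambda$. Since $TSu=TLS=uTS$,
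\[
TS=(U_{-t}TU_t)(U_{-t}SU_t)\to|\Lambda|^2 .
\]

\subsection{Completeness}
Assume that $L$ has no eigenvalue. If $\Lambda(y)=0$, then $B(y)=\lambda(y)=0$ and $V(\cdot,y)$ is bounded. By \eqref{eq:dist}, $w=(k^2-\de_x^2)\phi(\cdot,y)=-V\phi$ would be a nonzero element of $L^2$ with $Lw=u(y)w$. So $\Lambda$ has no zero. Its limits at $\pm\infty$ are $2k$ and
\[
\Lambda_-=\lambda_-+i\pi(a+2)\neq0.
\]
Hence $\inf|\Lambda|>0$. For large $k$ we have $|\Lambda|\geq k$ by \eqref{eq:dist}, and only finitely many $k$ remain. Thus $|\Lambda|\approx k$ uniformly.

By \eqref{eq:inter}, $P=I-S|\Lambda|^{-2}T$ is a projection that commutes with $L$. It is also the commutator $[|\Lambda|^{-2}T,S]$, which is compact by \eqref{eq:ST} and Lemma \ref{lem:alg}. Its range is therefore a finite-dimensional invariant subspace of $L$. As $L$ has no eigenvector, $P=0$.

\subsection{Absence of eigenvalues}
For large $k$, $S$ is invertible by \eqref{eq:Snorm}, and $L=SuS^{-1}$ has no eigenvalue. Now let $B>0$ and $Lw=cw$, so that $\psi=Gw\in H^2$ satisfies $(u-c)w=B\psi$. There are three cases.

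If $c\notin\RR$, then $0={\rm Im}\int w\overline\psi=({\rm Im}\,c)\int B|\psi|^2|u-c|^{-2}$, so $\psi=0$. If $c=u(y)$, then $B\psi/(u-c)\in L^2$ forces $\psi(y)=0$, and the uniqueness in Proposition \ref{prop:Ray} gives $\psi=0$. If $c\in\RR\setminus(0,u_0)$, the potential $B/(c-u)$ is bounded, and \eqref{eq:ground} holds on the whole line with $\phi_1=\e^x|u-c|$. Again $\psi=0$. This proves Proposition \ref{prop:diag}, and with it \eqref{eq:rep}.

\section{Vorticity decomposition and inviscid damping}\label{sec:est}
We will use the following consequence of the Cauchy--Schwarz inequality on unit intervals:
\begin{equation}\label{eq:CS}
\int\e^{-\kappa|x-x_0|}\frac{|f(x)|}{\varrho(x)}\dd x\lesssim(1+\kappa^{-1})\norm f_{0,\varrho},\qquad\kappa>0.
\end{equation}
Also, \eqref{eq:Phi1} gives $|\de_x^j\de_y^l\phi|\lesssim k^{j+l}E$ for $|x-y|\geq1/2$.

\subsection{Estimates on the transformed data}
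\begin{lemma}\label{lem:g}
In the setting of Theorem \ref{thm:main}, $\norm g_{n,\varrho_{a+\mu,\tau}}\lesssim k^{-1}\cN_n$. In the setting of Theorem \ref{thm:flat}(a), $\norm g_{n,\varrho_{p+2,\tau}}\lesssim k^{-1}\cN_n'$.
\end{lemma}
\begin{proof}
All derivatives of $|\Lambda|^{-2}$ are $O(k^{-2})$, so it suffices to estimate $Tw^{in}$. Let $(p_1,p_2)$ be either $(a+\mu+\delta,a+\mu)$ or $(p+2,p+2)$. We claim that
\begin{equation}\label{eq:Tbd}
\norm{Tw}_{n,\varrho_{p_2,\tau}}\lesssim k\norm w_{n,\varrho_{p_1,\tau}}.
\end{equation}
For $T_\loc$ this follows from \eqref{eq:STloc}. For $T_\far$ we have
\[
\frac{k^{-j}|\de_y^jT_\far w(y)|}{\varrho_{p_2,\tau}(y)}\lesssim\int Z(x,y)\frac{|w(x)|}{\varrho_{p_1,\tau}(x)}\dd x,\qquad
Z=\frac{\varrho_{a,d}(y)E(x,y)\varrho_{p_1,\tau}(x)}{Q(x,y)\varrho_{p_2,\tau}(y)},
\]
and direct computation gives
\begin{equation}\label{eq:Z}
-\log Z=\begin{cases}
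(k+p_2)|z|+(p_1-p_2)|x|,&x<y<0,\\
(a+\mu-p_2)|z|+(p_1-p_2)|x|,&y<x<0,\\
(a+\mu-p_2)|y|+(k+\tau)x,&y<0<x,\\
(k+d-\tau)y+(k+p_1)|x|,&x<0<y,\\
(k+d-\tau)|z|+(d-2)x,&0<x<y,\\
(d-2)y+(k+\tau)|z|,&0<y<x.
\end{cases}
\end{equation}
In every case $Z\leq\e^{-c|z|}+\e^{-c|x|}$ with $c=\min(\delta,d-2)$. So \eqref{eq:Tbd} follows from \eqref{eq:CS}.

It remains to treat the term $\alpha B\varphi_0$ in $w^{in}$, where $\varphi_0=\chi(\e^x)\e^{kx}$. The function $\varphi_1=(k^2-\de_x^2)\varphi_0$ is supported in $[-1,0]$, and $|\de^j\varphi_1|\lesssim k^{j+1}\e^{kx}$. By \eqref{eq:inter},
\begin{equation}\label{eq:trick}
T(B\varphi_0)(y)=B(y)\int\Phi(z,y)\varphi_1(y+z)\,\dd z.
\end{equation}
For $-1\leq x\leq0$ we have $E(x,y)\e^{kx}\lesssim\varrho_{\mu,k}(y)$. By \eqref{eq:Phi1}, the $j$-th derivative of \eqref{eq:trick} is thus $O(k^{j+1}\varrho_{a+\mu,k+d})$. This suffices because $\tau\leq k+d$.
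\end{proof}

\subsection{Integration by parts}
Write $|g|_l=\sum_{i\leq l}k^{-i}|\de^ig|$, $\psi_\loc=\cK_\loc U_tg$ and $\psi_\far=\cK_\far U_tg$.

\begin{lemma}\label{lem:ibp}
For moderate $\varrho$ and $j,l\geq0$,
\begin{align}
&\norm{\psi_\loc}_{0,\varrho\brak{tq}^{-2}}+k^{-1}\norm{\de_x\psi_\loc}_{0,\varrho\brak{tq}^{-1}}\lesssim\norm g_{2,\varrho},\label{eq:psiloc}\\
&k^{-j}|\de_x^j\psi_\far|\lesssim\int E(x,y)\frac{|g|_l(y)}{\brak{tq(y)}^{l}}\dd y,\qquad
k^{-j}|\de_x^j(r^2f_2)|\lesssim\varrho_{a,d}(x)\int\frac{E(x,y)}{Q(x,y)}\frac{|g|_l(y)}{\brak{tq(y)}^{l}}\dd y.\label{eq:far}
\end{align}
\end{lemma}
\begin{proof}
Since $\de_yU_t=iktqU_t$, we have
\begin{equation}\label{eq:D}
\int U_tA\,\dd y=\int U_t\cD^lA\,\dd y,\qquad\cD A=(1+k^{-1}\de_y)\frac{A}{1-itq},\qquad|\cD^lA|\lesssim\brak{tq}^{-l}|A|_l .
\end{equation}
Applied to the far integrals, this gives \eqref{eq:far}.

For \eqref{eq:psiloc}, apply $\cD^2$ in $\psi_\loc$ and $\cD$ in $\de_x\psi_\loc$, in the sense of distributions. It then suffices to bound the operators with kernels $k^{-i-j}\de_x^j\de_y^i(\chi\phi)$, $i+j\leq2$, in $\norm\cdot_{0,\tilde\varrho}$ for moderate $\tilde\varrho$, uniformly in $k$. Terms with at most one $z$-derivative on $\Phi$ are $O(|z|^{-1/2}\e^{-k|z|}\mathbf 1_{|z|\leq1})$, and Young's inequality applies. The only other term is $\pm k^{-2}\chi\de_z^2\Phi$. By \eqref{eq:dist}, it is the kernel of $\pm(\cK_\loc-k^{-2}S_\loc)$, and \eqref{eq:STloc} applies.
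\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The bound on $f_1$ follows from \eqref{eq:rep}, \eqref{eq:STloc} and Lemma \ref{lem:g}. The operators $U_{-t}S_\loc U_t$ move supports by at most $1$, are bounded on each $H^n(\RR)$ uniformly in $t$, and converge strongly on $L^2$. By interpolation and density they converge strongly on $H^n$. Hence $f_1\to\omega_\infty$ in $H^n_\loc$.

Let $\varrho=\varrho_{a+\mu,\tau}$ and $x_t=-a^{-1}\log\brak t$. Note that $\brak{tq}\approx1+\brak t\varrho_{a,2}$. Considering $y<x_t$, $x_t<y<0$ and $y>0$ separately, we find
\begin{equation}\label{eq:wts}
\frac{\varrho}{\brak{tq}^2}\lesssim\frac{W_t}{\brak t^2}\min(1,\e^{a(y-x_t)}),\qquad
\frac{\varrho}{q\brak{tq}}\lesssim\frac{W_t}{\brak t}\min(1,\e^{(\mu-k)(y-x_t)}).
\end{equation}
On these three intervals $\log W_t$ has slopes $k$, $\mu-a$ and $-s$. The last two lie in $[-k+c,k-c]$ for some $c>0$ independent of $k$, because $\mu-k<a$ decreases in $k$. Hence $\e^{-k|x-y|}W_t(y)/W_t(x)$ is at most $\e^{-c(y-x_t)_+}$ if $x<\min(y,x_t)$, and at most $\e^{-c|x-y|}$ otherwise. For every $\kappa>0$ it follows that
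\begin{equation}\label{eq:EW}
E(x,y)W_t(y)\min(1,\e^{\kappa(y-x_t)})\leq W_t(x)\big(\e^{-c|x-y|}+\e^{-\min(c,\kappa)|y-x_t|}\big).
\end{equation}
Combine \eqref{eq:far} for $l=2$ with \eqref{eq:wts}, \eqref{eq:EW} for $\kappa=a$, \eqref{eq:CS} and Lemma \ref{lem:g}. This gives
\[
k|\psi_\far|+|\de_x\psi_\far|\lesssim\brak t^{-2}W_t\,\cN_2 .
\]
The local part is controlled by \eqref{eq:psiloc} and \eqref{eq:wts}. Since $W_t\leq\brak t\varrho_{k,s}$ and $\varrho\brak{tq}^{-1}\lesssim\brak t^{-1}\varrho_{k,s}$, we obtain \eqref{eq:ID}.

For $f_2$, use \eqref{eq:far} with $l=1$ and $Q\gtrsim q(y)$, the second bound in \eqref{eq:wts}, and \eqref{eq:EW} with $\kappa=\mu-k\gtrsim1/k$. Now \eqref{eq:CS} loses a factor $k$, which Lemma \ref{lem:g} recovers. Thus
\[
k^{-j}|\de_x^j(r^2f_2)|\lesssim\brak t^{-1}\varrho_{a,d}W_t\,\cN_1,
\]
which completes the proof of \eqref{eq:VD}. \qed

\subsection{Proof of Theorem \ref{thm:flat}(a)}
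The statements on $f_1$ are proved as above. For $\varrho=\varrho_{p+2-a\ell,s}$ we have $\varrho_{p+2,\tau}\brak{tq}^{-2}\lesssim\brak t^{-\ell}\varrho$. The condition on $\ell$ and the bound $|s|\leq k-\delta$ give $E(x,y)\varrho(y)\leq\e^{-\delta|x-y|}\varrho(x)$. Apply Lemma \ref{lem:ibp} with $l=2$, together with $\varrho_{a,d}(x)\leq Q$, \eqref{eq:CS} and Lemma \ref{lem:g}. \qed

\section{Dynamics at the vortex core}\label{sec:core}
In this section $k$ is fixed, and constants may depend on $k$ and on the data.

\subsection{The limit of a small critical radius}
\begin{lemma}\label{lem:h}
The limit $c_\infty=\lim_{z\to\infty}\e^{\mu z}\Phi_-(z)$ exists and is positive. Problem \eqref{eq:h} has a unique solution $h$, and $h\approx\varrho_{-\mu,k}$. As $y\to-\infty$, $\e^{-\mu y}\phi(x,y)\to c_\infty h(x)$ locally uniformly in $x$.
\end{lemma}
\begin{proof}
Integrating \eqref{eq:Phi0} gives, for $x\leq0$ and $1\leq z_1\leq x-y$,
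\begin{equation}\label{eq:match}
\e^{\mu(x-y)}\phi(x,y)=\e^{\mu z_1}\Phi(z_1,y)\exp\big(O(\e^{-\eps z_1}+\e^{\eps x})\big).
\end{equation}
Letting $y\to-\infty$ with $x-y$ fixed, we see that $\log(\e^{\mu z}\Phi_-(z))$ converges as $z\to\infty$.

For $x>y$ and $y<0$, the functions $\e^{-\mu y}\phi(\cdot,y)$ are comparable to $\varrho_{-\mu,k}$, and by \eqref{eq:Phi1} they are locally equicontinuous as $y\to-\infty$. Every subsequential limit solves the equation in \eqref{eq:h}. Letting $y\to-\infty$ and then $z_1\to\infty$ in \eqref{eq:match} shows that it is asymptotic to $c_\infty\e^{-\mu x}$ at $-\infty$. Two solutions that vanish at $+\infty$ have zero Wronskian, so they are proportional. Hence $h$ and the limit are unique.
\end{proof}

\begin{lemma}\label{lem:Mellin}
For $-\mu<{\rm Re}\,v<k$,
\begin{equation}\label{eq:Mellin}
\widehat\Phi(v):=\int\e^{-vz}\Phi_-(z)\,\dd z=\frac{|\Lambda_-|}{a^2}\Theta(v),\qquad
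\Theta(v)=\frac{\Gamma(\frac{k-v}a)\Gamma(\frac{\mu+v}a)}{\Gamma(1+\frac{k+v}a)\Gamma(1+\frac{\mu-v}a)}.
\end{equation}
Moreover, $\Lambda_-=|\Lambda_-|\e^{i\pi\vartheta}$ and $c_\infty=c_*|\Lambda_-|$.
\end{lemma}
\begin{proof}
Since $\Phi_-\approx\varrho_{k,\mu}$, the function $\widehat\Phi$ is holomorphic in the strip and bounded on closed substrips. Multiplying the equation \eqref{eq:dist} for $\Phi_-$ by $1-\e^{az}$ gives
\[
(k^2-\de_z^2)\Phi_-=\e^{az}(\mu^2-\de_z^2)\Phi_-
\]
in the sense of distributions on $\RR$. Therefore
\[
(k^2-v^2)\widehat\Phi(v)=(\mu^2-(v-a)^2)\widehat\Phi(v-a),\qquad a-\mu<{\rm Re}\,v<k.
\]
The function $\Theta$ satisfies the same relation and has no zero or pole in the strip. By Stirling's formula, $\Theta(v)\sim a^2|v|^{-2}\e^{\pm i\pi\vartheta}$ as ${\rm Im}\,v\to\pm\infty$. The strip has width $\mu+k>a$, so $\widehat\Phi/\Theta$ extends to an entire $a$-periodic function of polynomial growth. It is thus a constant $C$, and evaluation at $v=0$ shows $C>0$.

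By \eqref{eq:dist}, \eqref{eq:holder} and the Riemann--Lebesgue lemma, $(k^2+\xi^2)\widehat\Phi(i\xi)\to\lambda_-+i\pi(a+2)$ as $\xi\to+\infty$. Hence $\Lambda_-=Ca^2\e^{i\pi\vartheta}$. Finally, $c_\infty=\lim_{v\downarrow-\mu}(v+\mu)\widehat\Phi(v)=c_*|\Lambda_-|$.
\end{proof}

\subsection{An endpoint lemma}
Define $y_t$ by $kbt\e^{ay_t}=1$.

\begin{lemma}\label{lem:osc}
Let $\kappa>0$, $\kappa'>2\kappa/a$, and let $n>\kappa/a$ be an integer. Suppose that, uniformly for large $t$, the functions $A_t/\varrho_{\kappa,\kappa'}$ are bounded in $L^2$ of unit intervals. Suppose the same for $\de_y^jA_t/\varrho_{\kappa,\kappa'}$, $j\leq n$, on unit intervals in $(y_t+R_0,\infty)$, where $R_0$ is fixed. Then $\int U_tA_t\,\dd y=O(t^{-\kappa/a})$. If also $\e^{-\kappa(y_t+\eta)}A_t(y_t+\eta)\to A_*(\eta)$ locally uniformly, then
\begin{equation}\label{eq:osc}
\lim_{t\to+\infty}\e^{iktu_0}(kbt)^{\kappa/a}\int U_tA_t\,\dd y=\lim_{\substack{\zeta\to-i\\{\rm Re}\,\zeta>0}}\int A_*(\eta)\e^{\kappa\eta}\exp(-\zeta\e^{a\eta})\,\dd\eta.
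\end{equation}
For constant $A_*$, the right side equals $A_*a^{-1}\Gamma(\kappa/a)(-i)^{-\kappa/a}$.
\end{lemma}
\begin{proof}
Write $y=y_t+\eta$, take $R>R_0+1$, and split both integrals by means of $\chi(\e^{\eta-R})$. Choose $\kappa/a<\nu'<\min(n,\kappa'/2)$. By \eqref{eq:D} and \eqref{eq:CS}, the part of the left side containing $1-\chi$ is
\[
O\big(\e^{(\kappa-an)R}+t^{\kappa/a-\nu'}\big),
\]
where the two terms come from $y<0$ and $y>0$. The part containing $\chi$ is bounded, which proves the first claim. Since $kt(u_0-u(y))\to\e^{a\eta}$, that part converges to $\int\chi A_*\e^{\kappa\eta}\exp(i\e^{a\eta})\dd\eta$.

The part of the right side containing $\chi$ has the same limit. The function $A_*$ inherits the derivative bounds on $(R_0,\infty)$. So $n$ integrations by parts show that the remaining part is $O(\e^{(\kappa-an)R})$, uniformly for $\zeta$ near $-i$. Now let $R\to\infty$.
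\end{proof}

\subsection{Proof of Theorem \ref{thm:asy}}
Let $y\to-\infty$. By \eqref{eq:STloc} and Sobolev embedding, $T_\loc(r^2F)=O(\e^{(a+\mu+\delta)y})$. For $y<0$, \eqref{eq:Z} gives $Z\leq\e^{-\delta|x|}$. We may therefore pass to the limit in $\e^{-(a+\mu)y}T_\far(r^2F)$, and likewise in \eqref{eq:trick}, by dominated convergence and Lemma \ref{lem:h}. The result is $\e^{-(a+\mu)y}Tw^{in}\to\beta_0c_\infty\cA$. By Lemma \ref{lem:Mellin},
\begin{equation}\label{eq:g0}
\lim_{y\to-\infty}\e^{-(a+\mu)y}g(y)=g_0:=\cC/|\Lambda_-|.
\end{equation}
Since $r^2\omega_\infty=\Lambda g$, this proves (a).

For (b), it suffices to consider $x=y_t+\xi_t$ with $\xi_t\to\xi\in\RR$. Apply Lemma \ref{lem:osc} to $A_t=\e^{-kx}\phi(x,\cdot)g$, with $\kappa=a(1+\vartheta)$, $\kappa'=k+\tau\geq5$ and $n=2$. Its hypotheses hold by Lemma \ref{lem:g} and the bound $E\leq\e^{k(x-y)}$. By \eqref{eq:g0}, $A_*(\eta)=g_0\e^{-k(\xi-\eta)}\Phi_-(\xi-\eta)$. The integral on the right of \eqref{eq:osc} is then $g_0\e^{-k\xi}$ times the convolution of $\Phi_-$ with $\e^{(a+\mu)\eta}\exp(-\zeta\e^{a\eta})$. The Laplace transform of the latter function is
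\[
a^{-1}\Gamma\big(1+\tfrac{\mu-v}a\big)\zeta^{-1-(\mu-v)/a}.
\]
Multiply by \eqref{eq:Mellin}, invert on ${\rm Re}\,v=0$, and substitute $v=k+a\varsigma$. The integral becomes
\[
\frac{\cC\zeta^{-1-\vartheta}}{2\pi i\,a^2}\int_{{\rm Re}\,\varsigma=-k/a}\frac{\Gamma(-\varsigma)\Gamma(\frac{\mu+k}a+\varsigma)}{\Gamma(1+\frac{2k}a+\varsigma)}(\zeta\e^{a\xi})^\varsigma\dd\varsigma
=\frac{\cC\zeta^{-1-\vartheta}\,\Gamma(\frac{\mu+k}a)}{a^2\,\Gamma(1+\frac{2k}a)}M\Big(\frac{\mu+k}a,1+\frac{2k}a,-\zeta\e^{a\xi}\Big).
\]
The equality is the Mellin--Barnes representation of $M$ \cite[\S13.4(iii)]{DLMF}. It holds because ${\rm Re}\,\zeta>0$ and the line separates the poles of the two factors in the numerator. Letting $\zeta\to-i$ proves (b).

For (c), let $x=x(t)$ converge in $\RR$. We have $f_2=\beta(x)\int U_tA_t\,\dd y$ with
\[
A_t(y)=(1-\chi(x-y))\frac{\phi(x,y)g(y)}{u(x)-u(y)}.
\]
Lemma \ref{lem:osc} applies to $A_t$ and to its $x$-derivatives, with $\kappa=a+2\mu=a\nu$ and $\kappa'=k+\tau$. By Lemma \ref{lem:h} and \eqref{eq:g0}, $A_*$ is the constant $c_\infty g_0h/(u-u_0)=c_*\cC h/(u-u_0)$. \qed

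\subsection{Proof of Theorem \ref{thm:flat}(b)}
Now $w^{in}=\chi(\e^x)\e^{(k+2)x}$, and Lemma \ref{lem:g} gives $\norm g_{n,\varrho_{k+2,k+d}}<\infty$ for all $n$. We have
\[
\e^{-(k+2)y}Tw^{in}(y)=\lambda(y)+\pv\!\int V(-z,y+z)\Phi(z,y)\e^{(k+2)z}\chi(\e^{y+z})\,\dd z.
\]
For $y<0$, the integrand is $O(\e^{-|z|})$ on $|z|\geq1/2$ by \eqref{eq:Z}. Near $z=0$ it is a multiple of $1/z$ plus $O(|z|^{-1/2})$. Since $V_-(-z)=-\e^{-az}V_-(z)$, the limit as $y\to-\infty$ is $\Xi(a-k-2)$, where
\[
\Xi(v)=\lambda_--\pv\!\int\e^{-vz}V_-\Phi_-\,\dd z,\qquad-\mu<{\rm Re}\,v<k+a.
\]
By \eqref{eq:dist}, $\Xi=(k^2-v^2)\widehat\Phi$ for ${\rm Re}\,v<k$. Analytic continuation of \eqref{eq:Mellin} gives
\[
\Xi(v)=|\Lambda_-|\frac{\Gamma(1+\frac{k-v}a)\Gamma(\frac{\mu+v}a)}{\Gamma(\frac{k+v}a)\Gamma(1+\frac{\mu-v}a)},
\]
whose only zero in the strip is $v=-k$. As $a\neq2$, the function $\e^{-(k+2)y}g$ has a nonzero limit $g_0$ at $-\infty$. This proves the first claim.

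Next, $\int\psi\varphi\,\dd x=\int U_t\,g\,\cK^*\varphi\,\dd y$. Differentiating as in \eqref{eq:trick}, all derivatives of $\cK^*\varphi$ are $O(\varrho_{\mu,k})$. Apply Lemma \ref{lem:osc} with $\kappa=\mu+k+2$ and $\kappa'=2k+d$. This is allowed because $2\kappa/a<k+3$ when $a\geq4$. By Lemma \ref{lem:h}, $A_*=g_0c_\infty\int h\varphi\,\dd x\neq0$. \qed

\appendix
\section{Properties of the vortex}\label{app:vortex}
\begin{proof}[Proof of Lemma \ref{lem:vortex}]
In the variable $x$ we have $\Omega=2u-q$ and $B=-\Omega'$. Thus $B=q'+2q$ and, since $q$ is bounded,
\begin{equation}\label{eq:q}
q(x)=\int_0^\infty\e^{-2z}B(x-z)\,\dd z.
\end{equation}
By \ref{V2}, $B=\beta_0\e^{ax}(1+O(\e^{\eps x}))$ and $q=ab\e^{ax}(1+O(\e^{\eps x}))$ for $x\leq0$. By \ref{V3}, $\e^{2x}u=\int_0^\infty\Omega r\,\dd r+O(\e^{-(d-2)x})$ for $x\geq0$. These expansions can be differentiated, and with \ref{V1} they give (i).

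For $|z|\geq1/2$, (i) gives $|u(x)-u(y)|\gtrsim Q$. The derivatives of $u(x)-u(y)$, and $B(x)$ with its derivatives, are $O(Q)$. This proves the second half of (ii). Next write
\[
V=\frac{\gamma(x)}{Y},\qquad Y(z,y)=\int_0^z\frac{q(x-z')}{q(x)}\dd z'.
\]
On $|z|\leq1$, the function $Y/z\approx1$ has bounded derivatives. This proves the rest of (ii), and (iii) for $|z|\leq1$.

For $|z|\geq1$ we have $|Y|\gtrsim1$ and $|\de_y^lY|\lesssim|Y|$. Hence $|\de_y^lV|\lesssim|Y|^{-1}\sum_{j\leq l}|\de^j\gamma(x)|$ for $l\geq0$, which gives (iii) when $x\geq0$. If $x<0$ and $z\leq-1$, then $|Y|\gtrsim\e^{a\min(|z|,|x|)}$, which again suffices. If $x<0$ and $z\geq1$, then $Y=a^{-1}(1-\e^{-az})(1+O(\e^{\eps x}))$, and this can be differentiated in $y$. This proves (iii). Part (iv) follows from the formula for $V$ and the expansions above.
\end{proof}

\section{Boundedness and convergence of integral operators}\label{app:ops}
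Let $\cS$ be the class of $k$-dependent functions $\sigma(z,y)$, supported in $|z|\leq3/4$ and smooth for $z\neq0$, such that each $\de_y^l\sigma$ is continuous and
\[
|\de_y^l\sigma|\lesssim\e^{-k|z|},\qquad|z^j\de_z^j\de_y^l\sigma|\lesssim k^j|z|^{1/2}\e^{-k|z|},\qquad l\geq0,\ j\geq1.
\]
By \eqref{eq:Phi1}, $\chi\Phi\in\cS$. The class is preserved by $\de_y$, by $k^{-1}z\de_z$, by the substitution $(z,y)\mapsto(-z,y+z)$, and by multiplication by bounded functions with bounded derivatives on $|z|\leq1$.

\begin{lemma}\label{lem:loc}
For $\sigma\in\cS$, let $A_\sigma$ have kernel $\pv\,\sigma(x-y,y)/(x-y)$, and let $A_\sigma^t=U_{-t}A_\sigma U_t$. For moderate $\varrho$ and all $n$ and $t$,
\[
\norm{A_\sigma^tf}_{n,\varrho}\lesssim k^{1/2}\norm f_{n,\varrho}.
\]
The same bound holds for the norm $\sum_{j\leq n}k^{-j}\|\de^jf\|_{L^2(\RR)}$.
\end{lemma}
\begin{proof}
For $n=0$ the factors $U_{\pm t}$ play no role. Subtract $\sigma(0,y)\mathbf 1_{|z|<1/k}/z$ from the kernel. The subtracted operator is a truncated Hilbert transform composed with a bounded multiplier, so it is uniformly bounded on $L^2$. It moves supports by at most $1/k$, and on that scale $\varrho$ is comparable to a constant. So it is also uniformly bounded with the weight. The remaining kernel, multiplied by $\varrho(y)/\varrho(x)$, is
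\[
O\big(k|z|^{-1/2}\mathbf 1_{|z|<1/k}+|z|^{-1}\mathbf 1_{1/k\leq|z|\leq1}\big).
\]
This majorant has $L^1$ norm $O(k^{1/2})$, and Young's inequality applies.

For $n\geq1$, put $\varkappa(z,y)=q(x)/q(y)$. The factor $\e^{ikt(u(x)-u(y))}$ is annihilated by $\de_x+\varkappa\de_y$. Integrating by parts in $y$, in the sense of distributions, gives
\[
\de_xA_\sigma^tf=A_{\varkappa\sigma}^t\de f+A_{\sigma_1}^tf,\qquad\sigma_1=\de_y(\varkappa\sigma)+z\de_z\Big(\frac{1-\varkappa}z\sigma\Big),
\]
where $\sigma_1$ is computed in the variables $(z,y)$. No Dirac mass arises, because $(1-\varkappa)/z$ is smooth and $\sigma$ is absolutely continuous in $z$. Both $\varkappa\sigma$ and $k^{-1}\sigma_1$ belong to $\cS$, so the lemma follows by induction on $n$.
\end{proof}

Let $\mathfrak A$ be the norm-closed algebra of operators on $L^2(\RR)$ generated by the multipliers $\mathsf f(x)$ and the Fourier multipliers $\mathsf m(D)$, where $D=-i\de_x$ and $\mathsf f,\mathsf m\in C([-\infty,\infty])$. Part (i) below is classical (cf.\ \cite{CH}); we include the proof.

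\begin{lemma}\label{lem:alg}\
\begin{enumerate}[label=(\roman*)]
\item The commutator of two elements of $\mathfrak A$ is compact.
\item As $t\to+\infty$, $U_{-t}\mathsf m(D)U_t\to\mathsf m(+\infty)$ strongly.
\item Let $K(z,y)$ be measurable, with $K(z,\cdot)\in C([-\infty,\infty])$ for $z\neq0$ and $\sup_y|K(\cdot,y)|\in L^1$. Then the operator $K$ with kernel $K(x-y,y)$ lies in $\mathfrak A$, and $U_{-t}KU_t\to0$ strongly.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) it suffices, by density, to consider $[\mathsf f(x),\mathsf m(D)]$ with $\mathsf f',\mathsf m'\in C_c^\infty$. Its kernel is $(\mathsf f(y+z)-\mathsf f(y))/z$ times a Schwartz function of $z$. The first factor has $L^2(\dd y)$ norm at most $\|\mathsf f'\|_{L^2}$, so the commutator is Hilbert--Schmidt.

For (ii), let $f\in C_c^\infty$ and $R>0$. For $\xi\leq R$ and $t$ large, the phase $-ktu-\xi x$ has derivative $ktq-\xi\gtrsim t+|\xi|$ on the support of $f$. One integration by parts shows that the Fourier transform of $U_tf$ is $O((t+|\xi|)^{-1})$ there. Its $L^2$ norm on $(-\infty,R)$ thus tends to zero, and (ii) follows.

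For (iii), take finite continuous partitions of unity $\{\mathsf f_i\}$ of $[-\infty,\infty]$ with mesh tending to zero, and points $y_i\in{\rm supp}\,\mathsf f_i$. By dominated convergence,
\[
\int\sup_y\Big|K(z,y)-\sum_iK(z,y_i)\mathsf f_i(y)\Big|\dd z\to0.
\]
Hence $K$ is a norm limit of operators $\sum_i\mathsf m_i(D)\mathsf f_i(x)$ with $\mathsf m_i(\pm\infty)=0$. Now apply (ii).
\end{proof}

\end{document}
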